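\documentclass[10pt]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title{Naturally Isomorphic Brauer Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We determine when two number fields have Brauer groups that are isomorphic compatibly with restriction. A theorem of Linowitz, McReynolds, and Miller asserts that an isomorphism of adele rings suffices. We show that their notion of naturality, read literally, forces the two fields to coincide. For a corrected notion, the exact condition is that the local degrees of the two fields have the same $\ell$--parts for every prime $\ell$. We also give exact criteria for compatibility with restriction from the base field alone, with all linearly disjoint base changes, and with all base changes. Finally, we classify all maps of sets between Brauer groups that commute with base change, and we characterize local equivalence in terms of Brauer groups.
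\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $K'$ be finite extensions of a number field $F$, inside a fixed algebraic closure $\overline{\Q}$. We write $\Res$ and $\Cor$ for the restriction and corestriction maps on Brauer groups, and $\Br(K/F)$ for the kernel of $\Res_{K/F}$. The fields $K,K'$ are \textbf{locally equivalent over $F$} if the $F_v$--algebras $K\otimes_F F_v$ and $K'\otimes_F F_v$ are isomorphic for every place $v$ of $F$. For $F=\Q$, this means that their adele rings are isomorphic.

Linowitz--McReynolds--Miller \cite{LMM} call an isomorphism $\Phi\colon\Br(K)\to\Br(K')$ natural if
\begin{equation}\label{Lower}
\Phi\circ\Res_{K/F}=\Res_{K'/F}
\end{equation}
for all common subfields $F$, and
\begin{equation}\label{Upper}
\Res_{L/K'}\circ\,\Phi=\Res_{L/K}
\end{equation}
for all common extensions $L$. Their main theorem \cite[Thm 1.1]{LMM} asserts that such an isomorphism exists whenever $K,K'$ are locally equivalent over $\Q$. Our aim is to replace this sufficient condition by necessary and sufficient ones. The statement first needs a correction.

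\begin{prop}\label{Literal}
If there is a bijection $\Phi\colon\Br(K)\to\Br(K')$ such that $\alpha$ and $\Phi(\alpha)$ are always split by the same number fields $L\supset KK'$, then $K=K'$. In particular, if (\ref{Upper}) holds for all $L$, then $K=K'$.
\end{prop}

Thus \cite[Thm 1.1]{LMM} fails as stated whenever $K\neq K'$. The isomorphism of \cite{LMM} transports Hasse invariants along a bijection of places, and that bijection need not match the two places lying under a given place of $L$. What the construction does give is (\ref{Lower}), for fields that are locally equivalent over $F$.

By Proposition \ref{Literal}, we cannot have (\ref{Upper}) for all $L$ even up to an automorphism of $\Br(L)$. This becomes possible for Galois extensions. We call an isomorphism $\Phi$ \textbf{Galois natural over $F$} if there are automorphisms $\Psi_L$ of $\Br(L)$, one for each finite Galois extension $L/F$ containing $KK'$, which commute with the restriction maps between these fields and make the diagrams
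\[ \xymatrix@R=.25in@C=.25in{\Br(L)\ar[rr]^{\Psi_L}&&\Br(L)\\ \Br(K)\ar[u]^{\Res}\ar[rr]^{\Phi}&&\Br(K')\ar[u]_{\Res}\\ &\Br(F)\ar[lu]^{\Res}\ar[ru]_{\Res}&} \]
commute. Our first theorem is the corrected statement under its optimal hypothesis.

\begin{thm}\label{Main}
The following are equivalent.
\begin{itemize}
\item[(a)] There is an isomorphism $\Br(K)\to\Br(K')$ that is Galois natural over $F$.
\item[(b)] There is an isomorphism $\Br(K)\to\Br(K')$ that maps $\Br(L/K)$ onto $\Br(L/K')$ for every finite Galois extension $L/F$ containing $KK'$.
\item[(c)] For every finite place $v$ of $F$ and every prime $\ell$, there is a bijection $w\mapsto w'$ between the places of $K$ and of $K'$ above $v$ with $\ord_\ell[K_w:F_v]=\ord_\ell[K'_{w'}:F_v]$.
\end{itemize}
These conditions imply that $K$ and $K'$ have the same Dedekind zeta function.
\end{thm}

The closest earlier converse is due to Linowitz \cite[Thm 1.1]{Linowitz}, whose argument uses only (\ref{Lower}) and (b). He showed that the fields have the same degree, signature, roots of unity, and largest Galois subfield. Equality of zeta functions implies all of this, and also equality of discriminants and Galois closures \cite[Thm 1]{Perlis}. Transport of Hasse invariants was used earlier by McReynolds \cite{McReynolds}, including for some fields that are not locally equivalent.

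\subsection{Restriction from the base field}

The applications to subalgebras and totally geodesic submanifolds in \cite{McReynolds,Linowitz} rest on (\ref{Lower}). For a place $v$ of $F$, we set
\[ d_v(K)=\gcd\{[K_w:F_v] : w\mid v\}. \]
For $F=\Q$, it is shown in \cite[Thm 1.4]{LMM} that (\ref{Lower}) forces $d_v(K)=d_v(K')$ at the unramified primes. The exact condition is as follows.

\begin{thm}\label{Base}
The following are equivalent.
\begin{itemize}
\item[(a)] There is an isomorphism $\Phi\colon\Br(K)\to\Br(K')$ satisfying (\ref{Lower}).
\item[(b)] $K$ and $K'$ have the same number of real places, and $\Br(K/F)=\Br(K'/F)$.
\item[(c)] $K$ and $K'$ have the same number of real places, and for all distinct places $v,t$ of $F$ we have
\[ \gcd(d_v(K),d_t(K))=\gcd(d_v(K'),d_t(K')). \]
\end{itemize}
When these hold, $\Phi$ can be chosen to satisfy $\Cor_{K'/F}\circ\,\Phi=\Cor_{K/F}$ as well if and only if $[K:F]=[K':F]$.
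\end{thm}

Taking $F=K\cap K'$ decides when (\ref{Lower}) can hold for all common subfields at once. Relative Brauer groups of number fields were studied by Fein--Kantor--Schacher \cite{FKS} and Guralnick \cite{Guralnick}. Equality of almost all the $d_v$ is Lochter's weak Kronecker equivalence \cite{Lochter}; see also \cite{Battistoni}.

\subsection{Base change}

A stronger requirement is that $\Phi$ persist under extension of $F$. Let $\cE$ be the set of finite extensions of $F$ in $\overline{\Q}$. Let $\cE^\circ$ consist of those $E\in\cE$ for which $K\otimes_FE$ and $K'\otimes_FE$ are fields. For an integer $m\geq 0$ we write $\Br_m$ for the $m$--torsion of the Brauer group, so that $\Br_0=\Br$. If $\cC$ is $\cE^\circ$ or $\cE$, a \textbf{compatible family} on $\cC$ is a collection of maps of sets
\[ \Phi_E\colon\Br_m(K\otimes_FE)\longrightarrow\Br_m(K'\otimes_FE),\qquad E\in\cC, \]
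that commute with restriction for every inclusion between members of $\cC$. We assume neither additivity nor Galois equivariance.

Let $N$ be the Galois closure of $KK'$ over $F$ and let $G=\Gal(N/F)$. This group acts on $X=\Hom_F(K,N)$ and $X'=\Hom_F(K',N)$.

\begin{thm}\label{BaseChange}
Let $m\geq0$ and let $\cC=\cE^\circ$ (respectively $\cC=\cE$). The following are equivalent.
\begin{itemize}
\item[(a)] There is a compatible family of bijections on $\cC$.
\item[(b)] There is a compatible family of group isomorphisms on $\cC$ in which each $\Phi_E$ commutes with restriction from, and corestriction to, $\Br_m(E)$.
\item[(c)] For every prime $\ell$ dividing $m$, the permutation modules $\Z_\ell[X]$ and $\Z_\ell[X']$ are isomorphic over every decomposition subgroup of $G$ (respectively over $G$).
\end{itemize}
\end{thm}

For the full Brauer group, (c) is required for all primes $\ell$. On $\cE^\circ$ it is then strictly weaker than local equivalence. On $\cE$ it is the \textbf{local integral equivalence} studied by Sutherland \cite{Sutherland}, which neither implies nor follows from local equivalence. For $m>0$ we have $\Br_m(k)=H^1(k,\PGL_m)$ for every number field $k$. Hence the theorem also decides when bijections as in \cite[Thm 1.8]{LMM} can be chosen, for $\PGL_m$, to commute with base change.

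The hypothesis of \cite{LMM} is recovered by keeping track of one more invariant. We count the ramified places of a class over a product of number fields by summing over the factors.

\begin{thm}\label{Converse}
Let $m\neq1$. There is a compatible family of bijections on $\cE^\circ$ preserving the number of ramified places if and only if $K,K'$ are locally equivalent over $F$. There is such a family on $\cE$ if and only if $K\cong K'$ over $F$.
\end{thm}

On $\cE$ we can list all compatible families. Let $R=\Z/m\Z$ if $m>0$, and $R=\widehat{\Z}$ if $m=0$. Every $R[G]$--homomorphism $f\colon R[X]\to R[X']$ induces a compatible family of homomorphisms $f_*$; see Subsection \ref{PermSub}.

\begin{thm}\label{Rigidity}
Every compatible family on $\cE$ has the form $\Phi_E(\alpha)=f_*(\alpha)+\Res(\beta)$ for a unique $R[G]$--homomorphism $f\colon R[X]\to R[X']$ and a unique $\beta\in\Br_m(K')$.
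\end{thm}

That maps of permutation modules act on arithmetic invariants is well known; see Perlis \cite{Perlis2}, D.~Prasad \cite{Prasad}, and \cite{Sutherland}. The content of Theorem \ref{Rigidity} is that, up to translation, there are no other compatible families. Our main tool for the last three theorems is Proposition \ref{Locality}, which shows that a compatible family is computed one place at a time. We combine it with the reciprocity law and Conlon's theorem on permutation modules. Section \ref{ExampleSection} shows that our criteria are all distinct, already for $F=\Q$.

\section{Local Degrees and Brauer Groups}

In this section, we prove Proposition \ref{Literal} and Theorems \ref{Main} and \ref{Base}.

\subsection{Preliminaries}

Let $E$ be a number field. The Hasse invariant $\Inv_u$ identifies $\Br(E_u)$ with $\Q/\Z$, $\frac12\Z/\Z$, or $0$ according as the place $u$ is finite, real, or complex. In an extension of local fields, restriction multiplies the invariant by the degree and corestriction preserves it. The sequence
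\begin{equation}\label{ABHN}
0\longrightarrow\Br(E)\longrightarrow\bigoplus_u\Br(E_u)\xrightarrow{\ \sum\Inv_u\ }\Q/\Z\longrightarrow0
\end{equation}
is exact; see \cite[Ch.~VII, VIII]{NSW}. Hence the subgroup $\Br^0(E)$ of classes unramified at all real places is divisible. It has a complement isomorphic to $(\Z/2\Z)^r$, where $r$ is the number of real places.

Let $D\subset G$ be a decomposition group above a place $v$ of $F$. The places $w\mid v$ of $K$ correspond to the $D$--orbits on $X$, and $[K_w:F_v]$ is the size of the orbit. Moreover, $K\otimes_FF_v\cong K'\otimes_FF_v$ if and only if $X\cong X'$ as $D$--sets. By the Chebotarev density theorem, every cyclic subgroup of $G$ is a decomposition group above infinitely many finite places. This applies in particular to the archimedean decomposition groups.

We will use two standard lemmas. The second underlies the theorem of Stuart--Perlis \cite{SP}.

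\begin{lemma}\label{Approx}
Let $M/E$ be an extension of number fields and $S$ a finite set of places of $E$. For $u\in S$ let $\Lambda_u/E_u$ be a finite field extension, and let $k\geq1$ be a common multiple of their degrees. There is an extension $E_1/E$ of degree $k$, linearly disjoint from $M$, such that $E_1\otimes_EE_u$ is a product of copies of $\Lambda_u$ for each $u\in S$.
\end{lemma}

\begin{proof}
Add to $S$ a new finite place $u_0$ that splits completely in $M$, and let $\Lambda_{u_0}/E_{u_0}$ be unramified of degree $k$. Each prescribed algebra is defined by a monic separable polynomial of degree $k$. By weak approximation and Krasner's lemma (continuity of roots, at archimedean places), a single polynomial over $E$ defines all of them. It is irreducible over $E_{u_0}$, and hence over $M$, which embeds in $E_{u_0}$ over $E$.
\end{proof}

\begin{lemma}\label{Orbits}
Let a finite cyclic group $C$ act on finite sets $Y,Y'$. If each subgroup of $C$ has equally many orbits on $Y$ and $Y'$, then $\abs{Y^C}=\abs{Y'^C}$.
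\end{lemma}

\begin{proof}
The number of $C$--orbits on $Y$ is $\abs{C}^{-1}\sum_{U\leq C}\phi(\abs{U})\abs{Y^U}$, where $\phi$ is Euler's function. Now induct on $\abs{C}$.
\end{proof}

\subsection{Proof of Proposition \ref{Literal}}

\begin{proof}[Proof of Proposition \ref{Literal}]
Choose distinct finite places $v_1,v_2$ of $F$ that split completely in $N$, and a place $u\mid v_1$ of $N$. Let $\alpha\in\Br(K)$ be the quaternion class ramified exactly at the place below $u$ and at one place above $v_2$. The classes $\Res_{N/K}(\alpha)$ and $\Res_{N/K'}(\Phi(\alpha))$ are split by the same finite extensions of $N$. If one of them is unramified at a place $t$, Lemma \ref{Approx} gives a splitting field for it in which $t$ splits completely. The other is then unramified at $t$ as well.

The two classes therefore ramify at the same places. Above $v_1$, the first ramifies exactly on the orbit $\Gal(N/K)u$, while the second is fixed by $\Gal(N/K')$. As $G$ acts freely on the places above $v_1$, we obtain $\Gal(N/K')\subset\Gal(N/K)$. The same argument for $\Phi^{-1}$ gives the reverse inclusion.
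\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\begin{proof}[Proof of Theorem \ref{Main}]
That (a) implies (b) follows from the injectivity of $\Psi_L$.

Assume that $\Phi$ is as in (b), and fix a finite place $v$ of $F$ with decomposition group $D$. Let $w_1,\dots,w_g$ be the places of $K$ above $v$, with local degrees $n_1,\dots,n_g$. The classes in $\Br(K)$ unramified outside these places form a group $A_v\cong(\Q/\Z)^{g-1}$. Primed symbols will denote the same objects for $K'$.

We first show that $\Phi(A_v)=A'_v$. Let $\alpha\in A_v$ have order $k$, and let $t\neq v$ be a place of $F$. Lemma \ref{Approx} gives an extension of $F$ that has local degree $k\abs{G}$ at $v$ and in which $t$ splits completely. Let $L$ be the compositum of its Galois closure with $N$. Since each $n_i$ divides $\abs{G}$, the local degrees of $L/K$ above $v$ are divisible by $k$. So $L$ splits $\alpha$, and hence splits $\Phi(\alpha)$. The local degrees of $L/K'$ above $t$ divide $\abs{G}$, so $\abs{G}\Phi(\alpha)$ is unramified above $t$. As $t$ was arbitrary and $A_v$ is divisible, $\Phi(A_v)\subset A'_v$. Equality follows by symmetry.

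In particular $g=g'$. Applied to a place that splits completely in $N$, this shows that $K$ and $K'$ have the same degree $n$ over $F$. Now fix $\ell$, and number the places so that $\ord_\ell n_i$ and $\ord_\ell n'_i$ are non-decreasing. We have
\[ A_v\cap\Br(N/K)=\Big\{(a_i)\in(\Q/\Z)^g : \tfrac{\abs{D}}{n_i}a_i=0,\ \textstyle\sum a_i=0\Big\}. \]
Omitting $a_1$ identifies the $\ell$--primary part of this group with $\bigoplus_{i\geq2}\Z_\ell/(\abs{D}/n_i)\Z_\ell$. Since $\Phi$ maps the group onto $A'_v\cap\Br(N/K')$ and $g=g'$, we get $\ord_\ell n_i=\ord_\ell n'_i$ for $i\geq2$. Finally, $n=\sum n_i$ gives
\[ \ord_\ell n_1=\min\{\ord_\ell n,\ord_\ell n_2,\dots,\ord_\ell n_g\}, \]
and likewise for $n'_1$. This proves (c).

Now assume (c). Every cyclic subgroup of $G$ has equally many orbits on $X$ and $X'$. By Lemma \ref{Orbits} the two permutation characters are equal. Thus $\zeta_K=\zeta_{K'}$, the degrees over $F$ agree, and $K,K'$ have equally many real places above each real place of $F$. We will construct $\Phi$, then $\Psi_N$, and then all the $\Psi_L$.

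Fix a finite place $v$ and a prime $\ell$, and number the places as above, so that $n'_i=c_in_i$ with $c_i\in\Z_\ell^\times$. Let $M$ be the free $\Z_\ell$--module on the $w_i$, and let $M_0\subset M$ be spanned by the $n_iw_i$. On any module with a basis of places, $\eps$ will denote the sum of the coordinates. Define an isomorphism $f\colon M\to M'$ by
\[ f(w_1)=w'_1,\qquad f(w_i)=c_iw'_i+(1-c_i)w'_1\quad(i\geq2). \]
It satisfies
\begin{equation}\label{fProps}
\eps f=\eps,\qquad f\Big(\sum n_iw_i\Big)=\sum n'_iw'_i,\qquad f(M_0)=M'_0.
\end{equation}
The second equality holds in the coordinates $i\geq2$ by definition, and then in the first coordinate because $\sum n_i=\sum n'_i$. The third holds because $n'_1$ divides every $n_i$ in $\Z_\ell$.

The $\ell$--primary part of $\bigoplus_{w\mid v}\Br(K_w)$ is $M\otimes\Q_\ell/\Z_\ell$, and on it we use $f$. Above a real place of $F$ we use any bijection $w\mapsto w'$ of real places. Together these maps give an isomorphism $\bigoplus_w\Br(K_w)\to\bigoplus_{w'}\Br(K'_{w'})$. By (\ref{fProps}), it preserves the sum of the invariants and commutes with restriction from $F$. By (\ref{ABHN}), it induces an isomorphism $\Phi$ satisfying (\ref{Lower}).

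Next let $Y$ be the set of places of $N$ above the finite place $v$. Let $s_i\in\Z_\ell[Y]$ be the sum of the places above $w_i$, and let $S$ be the direct summand of $\Z_\ell[Y]$ spanned by the $s_i$. Restriction to $N$ is given by the injection
\[ \rho\colon M\to S,\qquad \rho(w_i)=(\abs{D}/n_i)s_i. \]
We have $\rho(M_0)=\abs{D}S$ and $\eps\rho=[N:K]\eps$. By (\ref{fProps}), the map $\rho'f\rho^{-1}$, formed over $\Q_\ell$, restricts to an isomorphism $S\to S'$ preserving $\eps$.

This isomorphism extends to an automorphism $\psi$ of $\Z_\ell[Y]$ preserving $\eps$. Indeed, if $\eps(S)=\eps(S')$ is all of $\Z_\ell$, then $S$ and $S'$ have complements inside $\ker\eps$, and any isomorphism between these will do. Otherwise, choose any complements. The form $\eps$ is surjective on both, so some isomorphism between them preserves it. By construction $\psi\rho=\rho'f$.

If $v$ is real and splits completely in $N$, we instead take for $\psi$ a permutation of the set $Y$ of places of $N$ above $v$ that carries the places above each $w$ to those above $w'$. Above the remaining archimedean places, the local Brauer groups of $N$ and its extensions vanish.

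It remains to pass from $N$ to a Galois extension $L/F$ containing it. Independently of $L$, fix $u_0\in Y$ and elements $\gamma_u\in\Gal(\overline{\Q}/F)$ with $\gamma_uu_0=u$ for $u\in Y$. The map
\[ \Z[Y]\otimes\bigoplus_{t\mid u_0}\Br(L_t)\longrightarrow\bigoplus_{t\mid v}\Br(L_t),\qquad u\otimes a\longmapsto\gamma_u(a), \]
is an isomorphism, and it commutes with restriction as $L$ varies. The sum of the invariants of the image of $y\otimes a$ is $\eps(y)$ times that of $a$. Hence $\psi\otimes1$ gives an automorphism of the $\ell$--primary part that preserves the sum of the invariants and commutes with restriction. Summing over $v$ and $\ell$ and using (\ref{ABHN}), we obtain automorphisms $\Psi_L$ of $\Br(L)$ that commute with restriction. The choice of $\psi$ gives $\Psi_N\circ\Res_{N/K}=\Res_{N/K'}\circ\,\Phi$. Applying $\Res_{L/N}$ completes the proof of (a).
\end{proof}

\subsection{Proof of Theorem \ref{Base}}

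Here the isomorphism is not built place by place. We use the following lemma instead.

\begin{lemma}\label{Extend}
Let $B=B^0\oplus V$ and $B'=B'^0\oplus V'$, where $B^0,B'^0$ are countable divisible torsion groups and $V,V'$ are finite elementary abelian $2$--groups of the same order. Let $\rho\colon A\to B$ and $\rho'\colon A\to B'$ be homomorphisms of abelian groups with
\[ \ker\rho=\ker\rho',\qquad\rho^{-1}(B^0)=\rho'^{-1}(B'^0). \]
Suppose that for every prime $\ell$ the group $\rho(A)\cap B^0[\ell]$ has infinite index in $B^0[\ell]$, and likewise for $\rho'$. Then there is an isomorphism $\Phi\colon B\to B'$ with $\Phi\rho=\rho'$.
\end{lemma}

\begin{proof}
Put $I=\rho(A)$ and $I^0=I\cap B^0$. The rule $\rho(a)\mapsto\rho'(a)$ defines an isomorphism $I\to I'$ carrying $I^0$ onto $I'^0$. Its restriction to $I^0$ extends to an isomorphism between injective hulls of $I^0$ and $I'^0$, taken inside $B^0$ and $B'^0$. The hull of $I^0$ has the same $\ell$--torsion as $I^0$. A complement to it in $B^0$ is therefore divisible with infinite $\ell$--torsion for every $\ell$, and so is a countably infinite direct sum of copies of $\Q/\Z$. The same holds in $B'^0$.

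We thus obtain an isomorphism $B^0\to B'^0$ that agrees with $I\to I'$ on $I^0$. The two glue to an isomorphism $B^0+I\to B'^0+I'$. These subgroups have complements inside $V$ and $V'$, both of order $\abs{V}/[I:I^0]$. Any isomorphism between the complements completes the definition of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Base}]
Condition (a) implies (b), because $\Br(K)/2\Br(K)$ determines the number of real places. By (\ref{ABHN}),
\[ \Br(K/F)=\ker\Big(\bigoplus_v\tfrac{1}{d_v(K)}\Z/\Z\longrightarrow\Q/\Z\Big). \]
The classes in this group that are unramified outside $\{v,t\}$ are those with invariants $a,-a$ at $v,t$, where $a$ is killed by $\gcd(d_v(K),d_t(K))$. Such classes generate $\Br(K/F)$. To see this, take a class of prime power order, choose a place $t$ at which its invariant has maximal order, and pair every other ramified place with $t$. Hence (b) and (c) are equivalent.

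Assume that they hold. If $v$ has a cyclic decomposition group, then another place $t$ has the same one, and (c) gives $d_v(K)=d_v(K')$. In particular, the set $\Sigma$ of real places of $F$ that lie below a real place is the same for $K$ and $K'$. By Fein--Kantor--Schacher \cite{FKS}, a nontrivial extension of number fields has infinite relative Brauer group. So if one of $K,K'$ equals $F$ then both do, and we may assume that neither does.

We apply Lemma \ref{Extend} to $\Res_{K/F}$ and $\Res_{K'/F}$. The preimages of $\Br^0(K)$ and $\Br^0(K')$ both consist of the classes unramified on $\Sigma$. For the index condition, choose infinitely many disjoint pairs of finite places of $F$ that split completely in $N$. For each pair, take a class in $\Br(K)$ with invariant $1/\ell$ at one place above the first member, $-1/\ell$ at one place above the second, and $0$ elsewhere. These classes span an infinite subgroup of $\Br^0(K)[\ell]$. It meets the image of $\Res_{K/F}$ trivially, since a restricted class has constant invariants above a completely split place. The same applies to $K'$, and (a) follows.

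We turn to corestriction. Equality of the degrees is necessary, since $\Cor_{K/F}\circ\Res_{K/F}$ is multiplication by $[K:F]$. Conversely, suppose that both degrees equal $n$. If $n=2$, the same unramified places split in $K$ and $K'$, and so $K=K'$. Assume then that $n\geq3$, and put $I=\Res_{K/F}(\Br(F))$ and $J=\ker\Cor_{K/F}$. The group $J$ consists of the classes whose invariants sum to zero above each place of $F$. It is the direct sum of the divisible group $J\cap\Br^0(K)$ and of $(\Z/2\Z)^{r-\abs{\Sigma}}$, where $r$ is the number of real places of $K$. Also $I\cap J=\Res_{K/F}(\Br_n(F))$.

Lemma \ref{Extend} applies to the restriction maps from $\Br_n(F)$ to $J$ and $J'$. This time the index condition is checked using the classes with invariants $(1/\ell,-1/\ell,0,\dots,0)$ above a single completely split place. Gluing the resulting map $J\to J'$ to $I\to I'$, we get an isomorphism $I+J\to I'+J'$ that commutes with restriction and corestriction.

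Now $I+J=\Cor_{K/F}^{-1}(n\Br(F))$, which is all of $\Br(K)$ if $n$ is odd. If $n$ is even, then $n\Br(F)=\Br^0(F)$. In that case fix a finite place $v_0$ of $F$. For $v\in\Sigma$, let $\beta_v\in\Br(K)$ be a quaternion class ramified exactly at one real place above $v$ and one place above $v_0$. Define $\beta'_v$ in the same way. The $\beta_v$ form a $\Z/2\Z$--basis of a complement to $I+J$, and $\Cor_{K/F}(\beta_v)=\Cor_{K'/F}(\beta'_v)$. We finish by setting $\Phi(\beta_v)=\beta'_v$.
\end{proof}

\section{Base Change and Rigidity}

In this section we fix $m\geq0$ and let $\cC$ be $\cE^\circ$ or $\cE$. For any field $E$ containing $F$, we write
\[ B(E)=\Br_m(K\otimes_FE),\qquad B'(E)=\Br_m(K'\otimes_FE). \]
An $F$--embedding $\iota$ of fields induces maps $\iota_*$ on these groups. By a \textbf{local field} we mean a finite extension of some completion $F_v$, archimedean or not.

Applying (\ref{ABHN}) to each factor of $K\otimes_FE$ gives two facts for $E\in\cE$. First, a class $\alpha\in B(E)$ is determined by its components $\alpha_u\in B(E_u)$. Second, given a place $u$ and a finite place $u_0\neq u$, every element of $B(E_u)$ is the component of a class that is trivial outside $\{u,u_0\}$.

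Let $T$ be the $m$--torsion of $\Q/\Z$, so that $\End(T)=R$. For a finite place $u$ of $N$ we have $K\otimes_FN_u=\prod_{x\in X}N_u$, and Hasse invariants identify $B(N_u)$ with $T^X$. For $\sigma\in G$, the isomorphism $\sigma\colon N_u\to N_{\sigma u}$ then acts on $T^X$ by the permutation $\sigma$ of the coordinates.

\subsection{Compatible families are local}

\begin{prop}\label{Locality}
Let $(\Phi_E)$ be a compatible family on $\cC$. For every local field $\Lambda$ there is a unique map $\Phi_\Lambda\colon B(\Lambda)\to B'(\Lambda)$ such that $\Phi_\Lambda\circ\iota_*=\iota_*\circ\Phi_E$ for all $E\in\cC$ and all $F$--embeddings $\iota\colon E\to\Lambda$. These maps commute with all $F_v$--embeddings of local fields. They are bijective if all the $\Phi_E$ are.
\end{prop}

\begin{proof}
We will use the fact that if $E\in\cC$ and $E_1/E$ is a finite extension linearly disjoint from $NE$, then $E_1\in\cC$.

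\textbf{Claim.} \emph{Let $E\in\cC$ and $\iota\colon E\to\Lambda$. If $\alpha_1,\alpha_2\in B(E)$ satisfy $\iota_*\alpha_1=\iota_*\alpha_2$, then $\iota_*\Phi_E(\alpha_1)=\iota_*\Phi_E(\alpha_2)$.}

The embedding $\iota$ determines a place $u$ of $E$ and makes $\Lambda$ a finite extension of $E_u$. Put $\delta=\alpha_1-\alpha_2$ and $\Lambda_u=\Lambda$. At each of the finitely many places $t\neq u$ with $\delta_t\neq0$, choose a finite extension $\Lambda_t/E_t$ that kills $\delta_t$. Lemma \ref{Approx} with $M=NE$ gives an extension $\widetilde{E}\in\cC$ of $E$ with these completions. The image of $\delta$ in $B(\widetilde{E})$ is everywhere locally trivial, hence zero. By compatibility, $\Phi_E(\alpha_1)$ and $\Phi_E(\alpha_2)$ have the same image in $B'(\widetilde{E})$. Since $\iota$ extends to an embedding $\widetilde{E}\to\Lambda$, the claim follows.

Now let $a\in B(\Lambda)$, where $\Lambda$ is an extension of $F_v$. Call a triple $(E,\iota,\alpha)$ with $E\in\cC$ and $\iota_*\alpha=a$ a lift of $a$. For any number field $M\supset N$, Lemma \ref{Approx} gives an extension $E/F$, linearly disjoint from $M$, with $E\otimes_FF_v\cong\Lambda$. This $E$ lies in $\cC$, and $B(E)\to B(\Lambda)$ is onto. So $a$ has a lift whose field is linearly disjoint from $M$. We are forced to define $\Phi_\Lambda(a)=\iota_*\Phi_E(\alpha)$, and must check that this does not depend on the lift.

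Given lifts $(E_i,\iota_i,\alpha_i)$ for $i=1,2$, choose a third lift $(E_0,\iota_0,\alpha_0)$ with $E_0$ linearly disjoint from $NE_1E_2$ over $F$. Then $E_0E_i\cong E_0\otimes_FE_i$ lies in $\cC$, and $\iota_0\otimes\iota_i$ embeds it in $\Lambda$. The claim, applied to the restrictions of $\alpha_0$ and $\alpha_i$ to this field, gives
\[ \iota_{i*}\Phi_{E_i}(\alpha_i)=\iota_{0*}\Phi_{E_0}(\alpha_0)\qquad(i=1,2). \]
So $\Phi_\Lambda$ is well defined. If $j$ is an $F_v$--embedding of $\Lambda$ in another local field and $(E,\iota,\alpha)$ lifts $a$, then $(E,j\iota,\alpha)$ lifts $j_*a$. Hence the local maps commute with $j_*$. If the $\Phi_E$ are bijective, the same construction for the family $(\Phi_E^{-1})$ gives an inverse to $\Phi_\Lambda$.
\end{proof}

In particular, $\Phi_E(\alpha)_u=\Phi_{E_u}(\alpha_u)$ for every place $u$ of $E$. Note also that $\Phi_E(0)$ is the restriction of $\Phi_F(0)$. Subtracting it from $\Phi_E$ gives a compatible family whose global and local maps all send $0$ to $0$. We call such a family \textbf{normalized}.

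\subsection{Permutation modules}\label{PermSub}

Let $\mathbf{S}$ and $\mathbf{S}'$ be the Weil restrictions of $\mathbf{G}_m$ from $K$ and $K'$ to $F$. These tori have cocharacter lattices $\Z[X]$ and $\Z[X']$. By Shapiro's lemma, $H^2(E,\mathbf{S})=\Br(K\otimes_FE)$ for every field $E\supset F$. A $G$--homomorphism $f\colon\Z[X]\to\Z[X']$ defines a homomorphism $\mathbf{S}\to\mathbf{S}'$, and hence maps $f_*\colon B(E)\to B'(E)$ that are functorial in $E$.

A matrix is equivariant precisely when its entries are constant on the orbits in $X\times X'$. Therefore
\begin{equation}\label{Matrices}
\Hom_{R[G]}(R[X],R[X'])=R\otimes\Hom_{\Z[G]}(\Z[X],\Z[X']).
\end{equation}
Since $B(E)$ and $B'(E)$ are $R$--modules, $f_*$ is defined by linearity for every $f$ in (\ref{Matrices}). The construction respects composition, and on $B(N_u)=T^X$ the map $f_*$ is given by the matrix $f$. The same discussion applies to extensions of $F_v$, with a decomposition group in place of $G$.

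Let $\nu=\sum_{x\in X}x$, and let $\eps\colon\Z[X]\to\Z$ be the sum of the coordinates. They correspond to the inclusion $\mathbf{G}_m\to\mathbf{S}$ and the norm $\mathbf{S}\to\mathbf{G}_m$, which induce restriction and corestriction. So $f_*$ commutes with both of these if $f\nu=\nu'$ and $\eps'f=\eps$.

A finite group is \textbf{cyclic modulo $\ell$} if it has a normal $\ell$--subgroup with cyclic quotient. We need the following result; see \cite{Conlon} or \cite[\S81B]{CR}.

\begin{thm}[Conlon]\label{ConlonThm}
Let $D$ be a finite group and $Y,Y'$ finite $D$--sets. The $\Z_\ell[D]$--modules $\Z_\ell[Y]$ and $\Z_\ell[Y']$ are isomorphic if and only if $\abs{Y^C}=\abs{Y'^C}$ for every subgroup $C\leq D$ that is cyclic modulo $\ell$.
\end{thm}

A finite $D$--set is determined by the numbers of fixed points of all subgroups. So when $D$ is an $\ell$--group, the modules are isomorphic only if $Y\cong Y'$. The next lemma will let us respect the reciprocity law, although decomposition groups need not act transitively.

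\begin{lemma}\label{Normalize}
Let $D\leq G$. If $\Z_\ell[X]$ and $\Z_\ell[X']$ are isomorphic over $D$, then there is a $\Z_\ell[D]$--isomorphism $f$ between them with $f\nu=\nu'$ and $\eps'f=\eps$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $\ell$--subgroup of $D$. By the preceding remark there is a $P$--equivariant bijection $b\colon X\to X'$. The averages
\[ a=\frac{1}{[D:P]}\sum_{\sigma\in D/P}\sigma b\sigma^{-1},\qquad a'=\frac{1}{[D:P]}\sum_{\sigma\in D/P}\sigma b^{-1}\sigma^{-1} \]
are $\Z_\ell[D]$--homomorphisms. They satisfy $a\nu=\nu'$, $a'\nu'=\nu$, $\eps'a=\eps$, and $\eps a'=\eps'$, but need not be invertible.

By Fitting's lemma, $\Z_\ell[X]=M_1\oplus M_0$ as a $\Z_\ell[D]$--module, where $a'a$ is invertible on $M_1$ and topologically nilpotent on $M_0$. Decompose $\Z_\ell[X']=M'_1\oplus M'_0$ in the same way using $aa'$. Then $a$ maps $M_1$ into $M'_1$ and $a'$ maps $M'_1$ into $M_1$. Both composites are invertible, so $a\colon M_1\to M'_1$ is an isomorphism. Since $a'a$ fixes $\nu$ and $\eps$, we have $\nu\in M_1$ and $\eps(M_0)=0$. Similarly $\eps'(M'_0)=0$. The Krull--Schmidt theorem for $\Z_\ell[D]$--lattices gives an isomorphism $h\colon M_0\to M'_0$, and we take $f=a|_{M_1}\oplus h$.
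\end{proof}

\subsection{Proof of Theorem \ref{Rigidity}}

\begin{proof}[Proof of Theorem \ref{Rigidity}]
Necessarily $\beta=\Phi_F(0)$, so we may assume that the family is normalized. For a finite place $u$ of $N$, write $f_u=\Phi_{N_u}\colon T^X\to T^{X'}$. Let $u_1,u_2,u_3$ be distinct finite places and $a,b\in T^X$. Since $B(N)=\Br_m(N)^X$, there is a class $\alpha\in B(N)$ with components $a,b,-a-b$ at these places and $0$ elsewhere. Applying (\ref{ABHN}) to each coordinate of $\Phi_N(\alpha)\in\Br_m(N)^{X'}$ gives
\[ f_{u_1}(a)+f_{u_2}(b)+f_{u_3}(-a-b)=0. \]
Taking $b=0$ shows that $f_{u_1}(a)=-f_{u_3}(-a)$ for any two distinct places. Hence all the $f_u$ equal a single odd map $f$, and the displayed equation says that $f$ is additive. Compatibility with the isomorphisms $N_u\to N_{\sigma u}$ shows that $f$ is $G$--equivariant. Thus $f$ belongs to (\ref{Matrices}), and it is the only possible choice.

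Replacing $\Phi_E$ by $\Phi_E-f_*$, we may assume that all the $f_u$ vanish. In particular, $\Phi_{F_{v_0}}=0$ for every finite place $v_0$ that splits completely in $N$. It remains to show that $\Phi_\Lambda=0$ for an arbitrary local field $\Lambda\supset F_v$.

Choose a dense number field in $\Lambda$ containing $F$. Enlarge it to contain the coefficients of the monic irreducible factors over $\Lambda$ of a polynomial defining $K'/F$. This gives $E\in\cE$ and a place $u$ with $E_u\cong\Lambda$, such that every factor of $K'\otimes_FE$ has exactly one place above $u$. Choose a finite place $v_0\neq v$ of $F$ that splits completely in $NE$, and a place $u_0\mid v_0$ of $E$.

Given $a\in B(E_u)$, take $\alpha\in B(E)$ with $\alpha_u=a$ that is trivial outside $\{u,u_0\}$. As $E_{u_0}=F_{v_0}$, the class $\Phi_E(\alpha)$ is trivial outside $u$. In each factor of $K'\otimes_FE$ it is thus ramified at no more than one place, and so it vanishes by (\ref{ABHN}). Hence $\Phi_{E_u}(a)=0$.
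\end{proof}

\subsection{Proof of Theorem \ref{BaseChange}}

\begin{proof}[Proof of Theorem \ref{BaseChange}]
Clearly (b) implies (a). Assume (c). If $\cC=\cE$, we apply Lemma \ref{Normalize} with $D=G$ to each $\ell\mid m$. This gives an $R[G]$--isomorphism $f\colon R[X]\to R[X']$ with $f\nu=\nu'$ and $\eps'f=\eps$, and the family $f_*$ satisfies (b).

If $\cC=\cE^\circ$, we obtain in the same way an isomorphism $f_v$ over a decomposition group above each place $v$ of $F$. For $E\in\cE^\circ$, the maps $f_{v*}$ give an isomorphism
\[ \bigoplus_uB(E_u)\longrightarrow\bigoplus_uB'(E_u). \]
It is functorial in $E$, and it commutes with restriction from and corestriction to $\bigoplus_u\Br_m(E_u)$. In particular it preserves the sum of all the invariants. Since $K\otimes_FE$ and $K'\otimes_FE$ are fields, (\ref{ABHN}) shows that it maps $B(E)$ onto $B'(E)$. This proves (b).

Now assume (a), with the family normalized. The local maps are bijective by Proposition \ref{Locality}. If $\cC=\cE$, the map $f=\Phi_{N_u}$ of Theorem \ref{Rigidity} is therefore invertible. For $\ell\mid m$, its reduction modulo $\ell$ lifts by (\ref{Matrices}) to an equivariant integer matrix. This matrix has determinant prime to $\ell$, which proves (c).

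If $\cC=\cE^\circ$, we have no additivity at our disposal, and we count fixed points instead. It suffices to treat the decomposition group $D$ of a finite place $u\mid v$ of $N$. Let $\ell\mid m$, and let $C_0\leq D$ be cyclic modulo $\ell$. The unramified extension $\Omega$ of $N_u$ of degree $\ell$ is Galois over $F_v$. The preimage $C$ of $C_0$ in $\Gal(\Omega/F_v)$ has a nontrivial normal $\ell$--subgroup $P$ with $C/P$ cyclic. Put $\Lambda=\Omega^P$ and
\[ Z=\{a\in B(\Lambda) : a\text{ restricts to }0\text{ in }B(\Omega^Q)\text{ for every proper subgroup }Q<P\}. \]
Define $Z'\subset B'(\Lambda)$ in the same way. By Proposition \ref{Locality}, $\Phi_\Lambda$ restricts to a $C/P$--equivariant bijection $Z\to Z'$.

The factors of $K\otimes_F\Omega^Q$ correspond to the orbits $Qx\subset X$, the factor at $Qx$ being the fixed field of the stabilizer $Q_x$. If $a\in B(\Lambda)$ has invariant $a_x$ at $Px$, its restriction therefore has invariant $[P_x:Q_x]a_x$ at $Qx$. If $x$ is not fixed by $P$, the choice $Q=P_x$ forces $a_x=0$ for $a\in Z$. If $x$ is fixed by $P$, the conditions on $a_x$ amount to $\ell a_x=0$. Thus
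\[ Z=\big(\tfrac1\ell\Z/\Z\big)^{X^P}, \]
with $C/P$ permuting the coordinates. A subgroup of $C/P$ with $k$ orbits on $X^P$ has $\ell^k$ fixed points in $Z$. It follows that every subgroup of $C/P$ has equally many orbits on $X^P$ and $X'^P$. Lemma \ref{Orbits} gives $\abs{X^{C_0}}=\abs{X'^{C_0}}$, and (c) follows from Theorem \ref{ConlonThm}.
\end{proof}

\subsection{Proof of Theorem \ref{Converse}}

\begin{proof}[Proof of Theorem \ref{Converse}]
An $F$--isomorphism $K\cong K'$ induces the required family on $\cE$. Isomorphisms $K\otimes_FF_v\cong K'\otimes_FF_v$ induce isomorphisms $K\otimes_FE_u\cong K'\otimes_FE_u$ that are functorial in $E$. By (\ref{ABHN}), transporting invariants along these as in \cite{LMM} gives the required family on $\cE^\circ$.

Conversely, take a compatible family of bijections that preserves the number of ramified places. It is normalized, since only the trivial class is everywhere unramified. Fix a prime $\ell\mid m$ and a finite place $u\mid v$ of $N$, with decomposition group $D$. The $\ell$--torsion of $B(N_u)=T^X$ is the kernel of restriction to an extension of $N_u$ of degree $\ell$. So $\Phi_{N_u}$ maps it bijectively onto the $\ell$--torsion of $T^{X'}$.

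By Lemma \ref{Approx} there is $E\in\cE^\circ$ such that $E\otimes_FF_v$ is a product of $\ell$ copies of $N_u$. For $a\in T^X$ with $\ell a=0$, (\ref{ABHN}) gives a class $\alpha\in B(E)$ with component $a$ at each of the $\ell$ places above $v$, and $0$ elsewhere. Comparing the ramified places of $\alpha$ and $\Phi_E(\alpha)$, we see that $a$ and $\Phi_{N_u}(a)$ have the same number of nonzero coordinates.

The $\ell$--torsion elements of $T^X$ with one nonzero coordinate form a disjoint union of $\ell-1$ copies of $X$. As $\Phi_{N_u}$ is $D$--equivariant, we conclude that $X\cong X'$ as $D$--sets. Every decomposition group occurs at a finite place, so $K,K'$ are locally equivalent over $F$. If the family is defined on $\cE$, then $\Phi_{N_u}$ is $G$--equivariant by Theorem \ref{Rigidity}. In that case $X\cong X'$ as $G$--sets, and so $K\cong K'$ over $F$.
\end{proof}

\section{Comparison of the Criteria}\label{ExampleSection}

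Consider the following properties of the pair $K,K'$ over $F$, with $m=0$.
\begin{itemize}
\item[(i)] The fields are locally equivalent.
\item[(ii)] There is a compatible family of bijections on $\cE$.
\item[(iii)] There is a compatible family of bijections on $\cE^\circ$.
\item[(iv)] There is a Galois natural isomorphism.
\item[(v)] There is an isomorphism satisfying (\ref{Lower}).
\end{itemize}
Each of (i) and (ii) implies (iii), and (iv) implies (v). Also (iii) implies (iv). Indeed, if a decomposition group $D$ has orbits of sizes $n_1,\dots,n_g$ on $X$, then $\Z_\ell[X]^D$ has rank $g$ and
\[ \widehat{H}^0(D,\Z_\ell[X])\cong\bigoplus_i\Z_\ell/(\abs{D}/n_i)\Z_\ell. \]
So the module $\Z_\ell[X]$ determines the numbers $\ord_\ell n_i$. We close with examples showing that there are no further implications, even for $F=\Q$.

\medskip
\noindent\textbf{Example 1.} Sutherland \cite{Sutherland} constructs locally integrally equivalent number fields that are not locally equivalent. By Theorem \ref{BaseChange}, they satisfy (ii) but not (i). The fields $\Q(\sqrt[8]{799})$ and $\Q(\sqrt[8]{16\cdot799})$ are locally equivalent and not isomorphic; see \cite[\S3]{LMM}. Here $G$ is a $2$--group, so $\Z_2[X]\not\cong\Z_2[X']$ by Theorem \ref{ConlonThm}. This pair satisfies (i) but not (ii).

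\medskip
\noindent\textbf{Example 2.} Let $K=\Q(\sqrt[8]{3})$ and $K'=\Q(\sqrt[8]{48})$. For odd $p$, one of $2,-2,-1$ is a square in $\Q_p$. Hence $16$ is an eighth power there, and $K\otimes\Q_p\cong K'\otimes\Q_p$. Neither $3$ nor $-3$ is a square in $\Q_2$, so $x^8-3$ and $x^8-48$ are both irreducible over $\Q_2$. By Theorem \ref{Main}, the pair satisfies (iv).

Since $3$ is not a square in $\Q_2(\zeta_8)$, the field $N=\Q(\zeta_8,\sqrt[8]{3})$ has degree $32$ and the decomposition group at $2$ is all of $G$. In particular $\sqrt2\notin K$, and so $K\not\cong K'$. As $G$ is a $2$--group, (iii) fails by Theorems \ref{BaseChange} and \ref{ConlonThm}.

\medskip
\noindent\textbf{Example 3.} Let $k\subset K$ be the subfields of $\Q(\zeta_{163})$ of degrees $3$ and $6$. The field $k$ has class number $4$ \cite{Shanks}. A class fixed by $\Gal(k/\Q)$ is killed by $3$, hence is trivial. So the class group is a Klein four group whose involutions are permuted transitively. The Hilbert class field $H$ of $k$ is totally real and $K$ is totally imaginary. Thus $HK/K$ is an unramified biquadratic extension, and its three quadratic subextensions are conjugate over $\Q$. Let $K'$ be one of them.

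The decomposition groups of $HK/K$ are cyclic, so every place of $K$ splits in one of the three subextensions. Some conjugate of the place then splits in $K'$. As $K/\Q$ is Galois, $d_v(K)=d_v(K')$ for all $v$, and (v) holds by Theorem \ref{Base}. However, $K$ and $K'$ have different degrees, discriminants, and Galois closures, so (iv) fails. The question raised after \cite[Thm 1.4]{LMM}, whether these three invariants must agree when the $d_v$ do, thus has a negative answer even in the presence of (\ref{Lower}). The underlying configuration in the group $A_4$ is classical in the theory of Kronecker classes; see \cite{Jehne}.

\medskip
\noindent\textbf{Example 4.} The base field matters. The fields $\Q(\sqrt[4]{2})$ and $\Q(i\sqrt[4]{2})$ are isomorphic, hence locally equivalent over $\Q$. They are distinct quadratic extensions of $F=\Q(\sqrt2)$, so infinitely many places of $F$ split in one and are inert in the other. By Theorem \ref{Base}, no isomorphism of their Brauer groups satisfies (\ref{Lower}) for this common subfield.

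\end{document}
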